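\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\rr}{\mathbb R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\sfp}{\mathsf p}
\newcommand{\coinf}{C_0^\infty}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The Weyl equation and closed timelike curves]{The Cauchy problem for the Weyl equation\\ on spacetimes with a compact nonchronal region}
\author{Claude}
\date{Autonomous unpublished manuscript}

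\begin{abstract}
We study the Weyl and Dirac equations on spacetimes that are globally hyperbolic outside a compact set, inside which closed timelike curves are allowed. Assuming that no null geodesic is bounded in the tangent bundle, we show that all smooth initial data in the past extend to global solutions, which are unique modulo a finite dimensional space of smooth, compactly supported solutions. If the blue-shifted closed null geodesics are optically stable, the solutions have locally finite energy. This proves the existence conjecture of Friedman and Morris for Weyl fields on this class of spacetimes.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about the Cauchy problem for spinor fields in the presence of closed timelike curves. We begin with the origin of the question.

On a globally hyperbolic spacetime, smooth data on a Cauchy surface determine exactly one solution of the wave, Maxwell or Weyl equation. If there are closed timelike curves, a solution constructed step by step returns to places where it is already defined, and one expects consistency conditions on the data.

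It was argued heuristically in \cite{MTY,F+} that on certain wormhole spacetimes no such conditions arise. A beam of light winding along a closed null geodesic has its frequency multiplied by a factor $\lambda$ at each turn, while its cross-section is multiplied by a factor $\alpha$. Its energy density stays bounded if $\alpha>\lambda^2$, see \cite{Ha} and \cite[Sect.~III.B]{FH}. This property is called \emph{optical stability}.

Friedman and Morris \cite{FM} conjectured that the Cauchy problem for massless scalar, Maxwell and Weyl fields is well defined on optically stable, asymptotically flat spacetimes whose closed timelike curves lie in a compact region. In \cite[Sect.~V]{F} this is split into an existence conjecture, for arbitrary smooth data in the past, and a uniqueness conjecture.

The existence theorems of Friedman and Morris \cite{FM} and of Bachelot \cite{Ba} concern stationary spacetimes, where closed timelike curves are present at all times and the time variable can be separated. For a compact nonchronal region, it is shown in \cite{FM} that solutions are unique outside that region if they exist, and that both existence and uniqueness can fail without further assumptions. We are not aware of any published existence theorem for spinor fields in this setting.

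Our method comes from a different problem. G\'erard and Wrochna \cite{GW} proved that the Klein-Gordon operator with Feynman boundary conditions is invertible on asymptotically Minkowski spacetimes. Given the Fredholm property, the point is injectivity. They observe that for an element of the kernel, the fluxes of the conserved charge through the two ends $t=\pm\infty$ have the same sign and must therefore vanish. The fluxes are computed with cutoffs that go back to Isozaki \cite{I} and Vasy \cite{V2}.

We will show that for the Weyl equation this sign condition holds for the ordinary Cauchy problem, provided that infinite frequency is counted as an additional end, through which charge can escape. The argument does not need a global time function. It shows that the only obstructions to solvability are smooth, compactly supported solutions, and these do not constrain the initial data.

We also borrow several other tools. Our propagation estimates are variants of the radial estimates of Melrose \cite{Me} and Vasy \cite{V1}. A flux argument at infinite frequency appears in the work of Dyatlov and Zworski \cite{DZ1} on Anosov flows. The proof of Lemma \ref{flow} is of a type familiar from \cite{Ma}, and iterated regularity is obtained in the manner of \cite{HMV,DZ2}.

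\subsection{The Weyl operator on spacetimes with a compact nonchronal region}
\subsubsection{Spacetimes}
Let $(M,g)$ be an oriented, time-oriented Lorentzian spin manifold of signature $(-,+,+,+)$. We assume:
\begin{itemize}
\item[(tM i)] there are a compact set $K$, a function $t\in C^\infty(M;\rr)$ and a complete Riemannian metric $h$ such that $dt(v)\geq |v|_h$ for all future directed causal vectors $v$ over $M\setminus K$;
\item[(tM ii)] no maximal, affinely parametrized null geodesic has its velocity contained in a compact subset of $TM$.
\end{itemize}
For $K=\emptyset$, (tM i) is equivalent to global hyperbolicity \cite{BS}. It puts no restriction on the causal structure inside $K$. Condition (tM ii) only concerns null geodesics that are imprisoned in both directions, and asks that their frequency be unbounded. In particular $\lambda\neq1$ for all closed null geodesics. We call a closed null geodesic a \emph{fountain} if $\lambda>1$ when it is followed to the future.

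We write $\cJ^\pm(C)$ for the closure of the causal future/past $J^\pm(C)$ of a set $C$. We fix $T_0$ with $|t|<T_0$ on $K$ and set $\Sigma_\pm=\{t=\pm T_0\}$. Then $\Sigma_\mp$ is a Cauchy surface for $M\setminus\cJ^\pm(K)$.

\subsubsection{Weyl and Dirac operators}
We treat together the Weyl equation and the Dirac equation with constant mass, both coupled to an arbitrary smooth real one-form $\mathcal A$. The current $j_u$ of a spinor $u\neq 0$ is causal and future directed. We fix a future timelike vector field $Z$, long enough that $|v|_h\leq -g(v,Z)$ for all future causal $v$, and use the Hermitian metric $\langle u,u\rangle=-g(j_u,Z)$.

After Clifford multiplication by a multiple of $Z$, the equation reads $Pu=0$. Here $P$ is a first order operator which is formally selfadjoint for $(u|v)=\int_M\langle u,v\rangle\, d{\rm vol}_g$, with principal symbol $\sfp$ given by
\[
\langle u,\sfp(x,\xi)u\rangle=\xi\cdot j_u .
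\]
In particular $\sfp(dt)>0$ outside $K$. By the Lichnerowicz formula there is a first order operator $\tilde P$ such that
\begin{equation}\label{lich}
\tilde PP=-\nabla^\mu\nabla_\mu+\text{terms of order }0.
\end{equation}

\subsection{The Cauchy problem}
\subsubsection{Causal solutions}
Let $p(x,\xi)=\xi\cdot g^{-1}\xi$ and let $\cN\subset T^*M\setminus 0$ be its zero set. We denote by $\Lambda_+$, resp.\ $\Lambda_-$, the set of points of $\cN$ whose null geodesic has bounded velocity in $TM$ when followed to the past, resp.\ to the future. Here bounded means relatively compact. Thus $\Lambda_+$ contains the rays that spiral out of a fountain.

A distributional solution of $Pu=0$ is called \emph{causal} if $\WF(u)\subset\Lambda_+$. We set
\[
\cK=\{u\in\coinf(M): Pu=0\}.
\]

\begin{theorem}\label{thm1}
Assume {\rm (tM)}. For every $\varphi\in C^\infty(\Sigma_-)$ there is a causal solution $u$ on $M$ with $u|_{\Sigma_-}=\varphi$. It belongs to $H^s_\loc$ for all $s<0$ and is unique modulo $\cK$. The space $\cK$ is finite dimensional, and its elements are supported in $\cJ^+(K)\cap\cJ^-(K)$. Every $L^2_\loc$ solution with smooth data on $\Sigma_-$ is causal.
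\end{theorem}

\subsubsection{Optical stability}
Theorem \ref{thm1} needs neither optical stability nor any description of the imprisoned geodesics, which need not spiral towards closed ones, cf.\ \cite{CI}. Optical stability governs the regularity of $u$. We consider the following condition:
\begin{itemize}
\item[(os)] the null geodesics in $\Lambda_+$ that stay in a compact subset of $M$ are finitely many fountains, each of which is hyperbolic with exactly two expanding eigenvalues $\mu_1,\mu_2$.
\end{itemize}
The eigenvalues are those of the linearized Poincar\'e map on the five dimensional space of light rays. The area factor of a fountain is $\alpha=|\mu_1\mu_2|$, and we set
\[
\vartheta=\min_{\rm fountains}\frac{\log\alpha}{2\log\lambda}>0 .
\]

\begin{theorem}\label{thm2}
Assume {\rm (tM)} and {\rm (os)}. Then causal solutions belong to $H^s_\loc$ for all $s<\vartheta$. In particular they belong to $H^1_\loc$ if $\alpha>\lambda^2$ for all fountains. The map $S:\varphi\mapsto u|_{\Sigma_+}$, $\varphi\in\coinf(\Sigma_-)$, is isometric for the charge norms. If {\rm (os)} also holds for the opposite time orientation, $S$ extends to a unitary operator $L^2(\Sigma_-)\to L^2(\Sigma_+)$.
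\end{theorem}

Without any assumption on null geodesics we have the following weaker statement. Note that for $z\in\rr$, passing from $P$ to $P-z$ amounts to adding a multiple of $g(Z,\cdot)$ to $\mathcal A$.

\begin{proposition}\label{ae}
Assume only {\rm (tM i)}. For almost all $z\in\rr$, the equation $(P-z)u=0$ has a distributional solution for all smooth data on $\Sigma_-$. For all but countably many $z$, solutions in $L^2_\loc$ are determined by their data.
\end{proposition}

Let us state what is not proved here. We say nothing about scalar and Maxwell fields, whose charge is indefinite. For optically stable spacetimes that violate (tM ii) we only have Prop.~\ref{ae}. We also do not know whether $\cK$ can be nonzero under (tM), so uniqueness \emph{inside} $\cJ^+(K)\cap\cJ^-(K)$ is obtained for all but countably many $z$, rather than for each $z$. In Sect.~\ref{example} we give asymptotically flat spacetimes with closed timelike curves for which all our hypotheses hold and $\cK=\{0\}$.

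\section{Proof of Thms.~\ref{thm1} and \ref{thm2}}
We first show that the Cauchy problem is Fredholm. We then identify its kernel by a charge argument and obtain existence by duality. Reversing the time orientation replaces $(t,P)$ by $(-t,-P)$ and exchanges $\Lambda_+$ and $\Lambda_-$, so each statement below has a time reversed version.

Scalar products are antilinear in the first argument. We fix a quantization $\Op$ with $\Op(1)=1$ and kernels supported near the diagonal. The phrase ``$u\in H^s$ on $\Gamma$'' means microlocally at each point of the conic set $\Gamma$.

\subsection{Geometric preliminaries}
\subsubsection{Causal structure}
\begin{lemma}\label{causal}
Let $C\supset K$ be compact.
\begin{enumerate}
\item On $\cJ^+(C)$ one has $t\geq\min_Ct$, and $\cJ^+(C)\cap\{t\leq T\}$ is compact for all $T$.
\item Let $f$ be smooth, with $\supp f\cap \cJ^-(C)=\emptyset$ and $t$ bounded below on $\supp f$. Then $Pu=f$ has a smooth solution on $M$ supported in $J^+(\supp f)$.
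\item If $Pu=0$ outside $C$ and $u=0$ for $t\ll0$, then $\supp u\subset\cJ^+(C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $h$-length of a causal curve avoiding $K$ is at most the increase of $t$ along it. Applying this after the last exit from $C$ gives (1).

Future directed causal curves starting outside $\cJ^-(C)$ stay outside. By the length bound and the limit curve theorem, $M\setminus\cJ^-(C)$ is globally hyperbolic, and $J^+(\supp f)$ is closed in $M$ and past compact. The retarded solution (see \cite{BGP}), extended by zero, proves (2).

For (3), pair $u$ with the solutions given by the time reversed version of (2), for $f\in\coinf(M\setminus\cJ^+(C))$.
\end{proof}

In the same way $\{t>T\}$ is globally hyperbolic if $t\leq T$ on $K$, with the level sets of $t$ as Cauchy surfaces. For compact $L\supset K$ we set $\hat L=\cJ^+(L)\cap\cJ^-(L)$. This set is compact and contains all causal curves with endpoints in $L$.

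\subsubsection{The null geodesic flow}
The eigenvalues of $\sfp(x,\xi)$ are $(\tau\pm|k|)/|Z|$, where $(\tau,k)$ are the components of $\xi$ in an orthonormal frame adapted to $Z$. Near $\cN$ we denote by $q$ the eigenvalue that vanishes on $\cN$, and we set $X=H_q$.

On $\cN$ the field $X$ is a multiple of $H_p$ and projects to the future directed null vectors $v$ with $g(v,Z)=-1$. Its flow $\Phi_s$ on $\cN$ is therefore complete, and it commutes with dilations. Limits and compactness of conic sets are understood modulo dilations, and $|\rho|$ is the $h$-norm of a covector $\rho$.

By (tM i), the orbit segments over a given compact set that avoid $K$ have bounded duration. Hence $\Lambda_\pm$ lies over $\cJ^\pm(K)$.

\begin{lemma}\label{flow}
\begin{enumerate}
\item The sets $\Lambda_\pm$ are closed and disjoint. For each compact $L$ there is $C$ such that $|\Phi_{\mp s}\rho|\leq Ce^{-s/C}|\rho|$ for $s\geq0$ and $\rho\in\Lambda_\pm$ over $L$.
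\item If $\rho_j\to\rho$ and $\Phi_{s_j}\rho_j\to\rho'$ with $s_j\to+\infty$, then $\rho\in\Lambda_-$ or $\rho'\in\Lambda_+$.
\end{enumerate}
\end{lemma}
\begin{proof}
We can assume $L\supset K$. There is $\ell>0$ such that
\begin{equation}\label{unif}
\Phi_s\rho\text{ lies over }\hat L\text{ for }|s|\leq\ell\quad\Longrightarrow\quad\max_{|s|\leq\ell}|\Phi_s\rho|\geq2|\rho| .
\end{equation}
Otherwise a limit of normalized counterexamples would have a bounded orbit, contrary to (tM ii).

Let $\rho\in\Lambda_+$ lie over $L$. Its backward orbit returns to $K$ at arbitrarily negative times, so it stays over $\hat L$. Set $m(s)=\sup_{s'\geq s}|\Phi_{-s'}\rho|<\infty$. By \eqref{unif} we have $m(s+\ell)\leq m(s)/2$. In particular $m(0)=\max_{0\leq s\leq \ell}|\Phi_{-s}\rho|\leq C|\rho|$, and the estimate in (1) follows. Being uniform, it shows that $\Lambda_+$ is closed. Disjointness is (tM ii).

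In (2), choose $L$ containing the base points of $\rho_j$ and $\Phi_{s_j}\rho_j$. By \eqref{unif}, the maximum of $|\Phi_s\rho_j|$ on $[0,s_j]$ is attained within distance $\ell$ of an endpoint. Along a subsequence this is always the initial endpoint, and then $\rho\in\Lambda_-$, or always the final one, and then $\rho'\in\Lambda_+$.
\end{proof}

\begin{lemma}\label{weights}
Let $L\supset K$ be compact.
\begin{enumerate}
\item There is a smooth function $r>0$ on $T^*M\setminus0$, homogeneous of degree $1$, with $\pm X\log r>0$ on $\Lambda_\pm$ over $L$.
\item For each conic neighborhood $U$ of $\Lambda_-$ there is a smooth $\chi\geq0$ on $\cN$, homogeneous of degree $0$, such that over $L$ one has $\supp\chi\subset U$, $\chi>0$ on $\Lambda_-$, and $X\chi\leq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Near the part of $\Lambda_\pm$ over $L$ take $\log r=\ell^{-1}\int_0^\ell\log|\Phi_{\mp s}\rho|\,ds$ with $\ell$ large, and use Lemma \ref{flow} (1). Extend $r$ arbitrarily.

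(2) Let $0\leq\chi_0\leq1$ have compact support disjoint from $\Lambda_+$ and equal $1$ near the part of $\Lambda_-$ over $\hat L$. Set $\chi=\int_\ell^{2\ell}\chi_0\circ\Phi_s\,ds$. Over $L$ we have $\chi=\ell$ on $\Lambda_-$, and $\supp\chi\subset U$ for large $\ell$ by Lemma \ref{flow} (2).

We have $X\chi=\chi_0\circ\Phi_{2\ell}-\chi_0\circ\Phi_\ell$. Suppose that $\rho$ lies over $L$ and $\chi_0(\Phi_{2\ell}\rho)\neq0$. For large $\ell$ the orbit meets $K$ at some time in $[\ell,2\ell]$, so $\Phi_\ell\rho$ lies over $\hat L$. By Lemma \ref{flow} (2) this point is close to $\Lambda_-$, hence $\chi_0(\Phi_\ell\rho)=1$ and $X\chi(\rho)\leq0$.
\end{proof}

\subsection{Propagation estimates}
Near $\cN$, let $\Pi$ be the eigenprojection of $\sfp$ for $q$. We call a symbol \emph{negligible} if it has the form $\sfp c+c^*\sfp$. Real multiples of $q$ are negligible. So is every Hermitian symbol $b$ with $\Pi b\Pi=0$, as one sees by taking $c=\frac12\sfp^{-1}(1-\Pi)b(1+\Pi)$.

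If $A$ has scalar principal symbol $a$, then in a local frame $\ii[P,A]$ has principal symbol $\{\sfp,a\}+\ii[\sfp,a']$, where $a'$ depends on the lower order terms of $A$. Its compression by $\Pi$ is $(Xa)\Pi$. Hence for $A=A^*$ this symbol equals $Xa$ modulo a negligible one.

In the next lemma $Q$ is either $P$, or a system of order $1$ whose principal symbol near $\cN$ is the scalar $q$. In the second case the above applies with $\sfp=q$ and $\Pi=1$. We denote by $w$ the principal symbol of $(Q-Q^*)/2\ii$, which has order $0$ near $\cN$ and vanishes for $Q=P$.

\begin{lemma}\label{comm}
Let $e\geq0$ be homogeneous of degree $0$ with compact support, and let $s_0<s\leq s_0+\frac12$. Assume that on $\cN\cap\supp e$ one has $u\in H^{s_0}$, $Qu\in H^s$ and
\begin{equation}\label{thr}
sX\log r+w<0,\qquad s_0X\log r+w<0 .
\end{equation}
Assume also that $u\in H^s$ on the closure of $\cN\cap\{Xe>0\}$. Then $u\in H^s$ on $\cN\cap\{e>0\}$. If $Q=P$ and $Pu$ is smooth, the second inequality in \eqref{thr} can be replaced by $s_0=0$.
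\end{lemma}
\begin{proof}
Cutting off $e$ transversally to $\cN$, we can assume that the hypotheses on $\cN\cap\supp e$ hold near $\supp e$. Let $b_\epsilon=e\,r^s(1+\epsilon r)^{s_0-s}$, $B_\epsilon=\Op(b_\epsilon)$ and $A_\epsilon=B_\epsilon^*B_\epsilon$. For fixed $\epsilon>0$, $A_\epsilon$ has order $2s_0$, and Friedrichs' lemma justifies the identity
\[
(u|\ii(Q^*A_\epsilon-A_\epsilon Q)u)=-2\im(B_\epsilon Qu|B_\epsilon u).
\]
The operator on the left is bounded in $\Psi^{2s}$ uniformly in $\epsilon$. Modulo negligible terms its principal symbol is
\[
2b_\epsilon^2\,(s_\epsilon X\log r+w)+2(eXe)\,r^{2s}(1+\epsilon r)^{2(s_0-s)},\qquad s_\epsilon=\frac{s+s_0\epsilon r}{1+\epsilon r}\in[s_0,s].
\]
The first term is at most $-cb_\epsilon^2$ with $c>0$. The function $eXe$ is the sum of a nonpositive function, a function supported where $u\in H^s$, and a multiple of $q$.

Negligible terms contribute $\re(Qu|G_\epsilon u)$ with $G_\epsilon$ bounded in $\Psi^{2s-1}$, which is $O(1)$. Errors bounded in $\Psi^{2s-1}$ also contribute $O(1)$, because $s-\frac12\leq s_0$. The sharp G\aa rding inequality for systems now gives
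\[
c\|B_\epsilon u\|^2\leq2|(B_\epsilon Qu|B_\epsilon u)|+C .
\]
Thus $B_\epsilon u$ is bounded in $L^2$, and we let $\epsilon\to0$.

In the last case $s_\epsilon=s(1+\epsilon r)^{-1}$. We get the same inequality with $\Op((1+\epsilon r)^{-1/2}b_\epsilon)$ in place of $B_\epsilon$ on the left. Its right hand side is bounded since $Pu$ is smooth.
\end{proof}

\begin{proposition}\label{prop}
Let $u\in\cD'(M)$ vanish for $t\ll0$, and let $f=Pu$ be compactly supported.
\begin{enumerate}
\item If $0<s_0<s$, and if $u\in H^{s_0}$ and $f\in H^s$ on $\Lambda_-$, then $u\in H^s$ on $\Lambda_-$. For smooth $f$ one can take $s_0=0$.
\item Let $\rho\in\cN\setminus\Lambda_+$. If $u\in H^s$ on $\Lambda_-$ and $f\in H^s$ on the backward orbit of $\rho$, then $u\in H^s$ at $\rho$.
\item If $s<0$, $f\in H^s$ and $u\in H^s$ on $\Lambda_-$, then $u\in H^s_\loc$.
\end{enumerate}
\end{proposition}
\begin{proof}
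(1) By iteration we can assume $s\leq s_0+\frac12$. Let $u=0$ for $t<-T+1$. Choose $\theta\in\coinf(M)$, $\theta\geq0$, equal to $1$ near the projection of the compact set $\Lambda_-\cap\{t\geq-T\}$. Take $r,\chi$ from Lemma \ref{weights} with $L\supset\supp\theta$ and $U$ small, and extend $\chi$ off $\cN$. For $e=\theta\chi$ we have $Xe\leq0$ on $\cN\cap\{t\geq-T\}$ and $X\log r<0$ on $\cN\cap\supp e$. Lemma \ref{comm} applies.

(2) The backward orbit of $\rho$ either reaches the region where $u=0$, or stays over a compact set. In the second case it accumulates on $\Lambda_-$ by Lemma \ref{flow} (2). In both cases it contains a point where $u\in H^s$. We conclude by propagation of singularities \cite[Thm.~26.1.4]{Ho} for the operator \eqref{lich}.

(3) By (2) and elliptic regularity, $u\in H^s$ outside $\Lambda_+$. Let $T>T_0$, and let $\theta(t)$ be nonincreasing, equal to $1$ for $t\leq T$ and to $0$ for $t\geq T+1$. Let $\chi\geq 0$ equal $1$ near the compact set $\Lambda_+\cap\{t\leq T+1\}$, with support so close to it that $X\log r>0$ there. For $e=\theta\chi$ we have $Xe\leq0$ near $\Lambda_+$, and \eqref{thr} holds for all negative exponents. Since $u$ has finite order on compact sets and $T$ is arbitrary, finitely many applications of Lemma \ref{comm} prove the claim on any compact set.
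\end{proof}

We now set
\[
\cX_\pm=\{u\in\cD'(M):\ Pu\in\coinf(M),\ \ u=0\text{ for }\pm t\ll0,\ \ \WF(u)\subset\Lambda_\pm\}.
\]
By Prop.~\ref{prop}, $\cX_\pm\subset H^s_\loc$ for all $s<0$. Moreover, the wavefront set condition in the definition of $\cX_\pm$ is equivalent to $u\in L^2$ on $\Lambda_\mp$.

\subsection{Invertibility modulo $\cK$}
The following lemma is the counterpart of the injectivity lemma of \cite{GW}, with cutoffs in frequency instead of time. Elements of $\cX_+$ need not have finite charge, so the usual conservation law is not available.

\begin{lemma}\label{kernel}
The kernel of $P$ on $\cX_+$ is $\cK$. Its elements are supported in $\hat K$.
\end{lemma}
\begin{proof}
The inclusion $\cK\subset\cX_+$ is clear, and the support property follows from Lemma \ref{causal} (3). Let $u\in\cX_+$ with $Pu=0$. Then $u\in H^{-1/4}_\loc$ and $\supp u\subset\cJ^+(K)$, so all the pairings below take place over a fixed compact set $L$. We take $r$ as in Lemma \ref{weights} for this set.

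Let $\phi(t)$ equal $1$ for $t\leq T_0$ and $0$ for $t\geq T_0+1$, with $\phi'<0$ in between. Let $F\in\coinf(\rr)$ equal $1$ near $0$ and be nonincreasing on $\rr_+$. The operator $F_\epsilon=\Op(F(\epsilon r))$ is smoothing, so $Pu=0$ gives
\begin{equation}\label{flux}
0=(u|\ii[P,F_\epsilon^*\phi F_\epsilon]u)=(F_\epsilon u|\phi'\,\sfp(dt)F_\epsilon u)+(u|R_\epsilon u),
\end{equation}
where
\[
R_\epsilon=\ii[P,F_\epsilon^*]\phi F_\epsilon+F_\epsilon^*\phi\,\ii[P,F_\epsilon].
\]
The first term on the right of \eqref{flux} is minus the flux of charge to the future, and it is nonpositive. The second is minus the flux to high frequencies.

The family $\epsilon^{-1/2}(1-F_\epsilon)$ is bounded in $\Psi^{1/2}$. Since only commutators with $F_\epsilon$ and $F_\epsilon^*$ occur in $R_\epsilon$, the family $\epsilon^{-1/2}R_\epsilon$ is also bounded in $\Psi^{1/2}$. Modulo negligible terms, the principal symbol of $R_\epsilon$ near $\cN$ is
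\[
2\phi\,\epsilon r\,(FF')(\epsilon r)\,X\log r .
\]
Near $\Lambda_+$ this is at most $-c\,(e\beta(\epsilon r))^2$. Here $e$ is a cutoff of degree $0$ equal to $1$ near $\Lambda_+\cap\{t\leq T_0\}$, and $0\neq\beta\in\coinf(\rr_+)$ is supported where $FF'<0$.

We apply the sharp G\aa rding inequality to $\epsilon^{-1/2}R_\epsilon$ near $\Lambda_+$. The negligible terms do not contribute, since $Pu=0$. The remainders are bounded in $\Psi^{-1/2}$ and contribute $O(1)$, since $u\in H^{-1/4}_\loc$. So does the part microsupported away from $\Lambda_+\supset\WF(u)$. Thus \eqref{flux} yields
\[
(F_\epsilon u|\,|\phi'|\,\sfp(dt)F_\epsilon u)+c\,\|\Op(e\beta(\epsilon r))u\|^2\leq C\epsilon^{1/2}.
\]

Both terms on the left are nonnegative. Since $F_\epsilon u\to u$ in $\cD'$, the bound on the first shows that $u=0$ for $T_0<t<T_0+1$, hence for all $t>T_0$. The bound on the second shows that $u\in H^s$ on $\Lambda_+\cap\{t\leq T_0\}$ for $s<\frac14$. Therefore $u\in\cX_-$, and $\WF(u)\subset\Lambda_+\cap\Lambda_-=\emptyset$. Finally $\supp u\subset\hat K$ by Lemma \ref{causal} (3), so $u\in\cK$.
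\end{proof}

\begin{proposition}\label{exist}
The space $\cK$ is finite dimensional. If $f\in\coinf(M)$ is orthogonal to $\cK$, then $Pu=f$ has a solution in $\cX_+$ and a solution in $\cX_-$.
\end{proposition}
\begin{proof}
By time reversal it suffices to find a solution in $\cX_-$. Let $C=K\cup\supp f$, with $|t|<T$ on $C$, and let $L$ be a compact neighborhood of $\cJ^-(C)\cap\{t\geq-T-1\}$.

\emph{Step 1: a Fredholm operator.} Choose a compactly supported $A'\in\Psi^0$, elliptic on $\Lambda_-$ over $L$, with $\WF'(A')\cap\Lambda_+=\emptyset$. Next choose a compactly supported $A\in\Psi^0$, elliptic on $\Lambda_-\cap\{t\geq\min_Lt\}$ and microsupported close to this set. We can arrange that $\WF'(A)\cap\Lambda_+=\emptyset$, and that over $L$ the operator $A'$ is elliptic on $\WF'(A)$ and on all backward orbits issued from $\WF'(A)\cap\cN$. For orbit segments of bounded duration this follows from the invariance of $\Lambda_-$, and for long ones from Lemma \ref{flow} (2).

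Let $\theta(t)$ be a cutoff equal to $1$ for $t\leq\max_Lt+1$ and vanishing for large $t$. Let $\cZ$ be the space of distributions $v$ with $v=0$ for $t\ll0$, $\supp Pv\subset L$ and finite norm
\[
\|\theta v\|_{H^{-1}}+\|Av\|_{H^2}+\|Pv\|_{\mathcal Y},\qquad \|k\|_{\mathcal Y}=\|k\|_{H^{-1}}+\|A'k\|_{H^2}.
\]
Define $\cZ'$ in the same way, with the first two terms replaced by $\|\theta v\|_{H^{-2}}+\|Av\|_{H^1}$. These are Banach spaces, because $\theta v$ is supported in a fixed compact set by Lemma \ref{causal}, and $v$ is recovered from $\theta v$ by solving a globally hyperbolic Cauchy problem.

If $v\in\cZ'$, then $v\in H^2$ on $\Lambda_-$ by Prop.~\ref{prop} (1). Hence $Av\in H^2$ by Prop.~\ref{prop} (2) and elliptic regularity, and $v\in H^{-1}_\loc$ by Prop.~\ref{prop} (3). So $\cZ'=\cZ$, and the open mapping theorem gives
\[
\|v\|_{\cZ}\leq C\big(\|Pv\|_{\mathcal Y}+\|\theta v\|_{H^{-2}}+\|Av\|_{H^1}\big).
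\]
The last two terms are compact seminorms on $\cZ$. Therefore $P$ has a finite dimensional kernel on $\cZ$, and $\|Pv\|_{\mathcal Y}$ controls the distance from $v$ to this kernel. The kernel is contained in $\cX_+$, so it equals $\cK$ by Lemma \ref{kernel}.

\emph{Step 2: duality.} Since $f\perp\cK$, Step 1 gives $|(f|v)|\leq C\|Pv\|_{\mathcal Y}$ for $v\in\cZ$. By the Hahn-Banach theorem there are $u_1\in H^1$ and $u_2\in H^{-2}$ such that $u=u_1+A'^*u_2$ satisfies
\[
(u|Pv)=(f|v)\quad\text{for all smooth }v\in\cZ .
\]
Note that $u\in H^1$ on $\Lambda_+$. Taking $v\in\coinf(\mathring L)$ we get $Pu=f$ in $\mathring L$.

If $k\in\coinf(\mathring L\setminus\cJ^-(C))$, Lemma \ref{causal} (2) provides a smooth $v\in\cZ$ with $Pv=k$ and $v=0$ on $C$. Hence $u=0$ in $\mathring L\setminus\cJ^-(C)$. We can therefore extend $u|_{\mathring L}$ by zero to a solution of $Pu=f$ on $\{t>-T-1\}$, and then to $M$ by solving the Cauchy problem to the past. This solution vanishes for $t\gg0$ and is in $H^1$ on $\Lambda_+$, so it belongs to $\cX_-$.
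\end{proof}

\subsubsection{Proof of Thm.~\ref{thm1}}\label{pf1}
Choose $\delta>0$ with $t>-T_0+2\delta$ on $K$, and let $u_0$ be the smooth solution on $\{t<-T_0+2\delta\}$ with data $\varphi$. Let $\chi(t)$ equal $1$ near $\{t\leq-T_0\}$ and $0$ for $t\geq-T_0+\delta$.

By Lemma \ref{causal} (1) we can write $-P(\chi u_0)=f_1+f_2$, where both terms are supported in $\{-T_0<t\leq-T_0+\delta\}$, $f_1\in\coinf(M)$, and $\supp f_2\cap\cJ^-(K)=\emptyset$. Lemma \ref{causal} (2) gives a smooth retarded solution of $Pu_2=f_2$.

Elements of $\cK$ are supported in $\hat K$, which does not meet $\supp f_1$. Hence $f_1\perp\cK$, and Prop.~\ref{exist} gives $u_1\in\cX_+$ with $Pu_1=f_1$. By Lemma \ref{causal} (3), $u_1$ vanishes near $\Sigma_-$. Thus $u=\chi u_0+u_1+u_2$ is a causal solution with data $\varphi$, and it is in $H^s_\loc$ for $s<0$.

If $u'$ is another solution with the same data, $u'-\chi u_0-u_2$ vanishes for $t<-T_0$ and is mapped by $P$ to $f_1$. If $u'$ is causal or belongs to $L^2_\loc$, this distribution is in $\cX_+$. Then $u'-u\in\cK$ by Lemma \ref{kernel}. \qed

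\subsection{Regularity at the fountains}
\begin{proposition}\label{reg}
Assume {\rm (tM)} and {\rm (os)}. If $Pu=0$ and $\WF(u)\subset\Lambda_+$, then $u\in H^s_\loc$ for all $s<\vartheta$.
\end{proposition}
\begin{proof}
We write $\Lambda=\Lambda_+$, fix $T>T_0$ and work over $\{t<T\}$.

\emph{Step 1: $\Lambda$ is Lagrangian.} The set $\Lambda^T=\Lambda\cap\{t\leq T\}$ is compact and backward invariant. The sets $\Phi_{-s}\Lambda^T$ decrease, and by (os) their intersection consists of the fountains. For large $s$ they therefore lie in the local unstable manifolds of the fountains. Conversely, these manifolds are contained in $\Lambda$, since $\lambda>1$. So $\Lambda$ is a closed conic submanifold of dimension $4$, homotopy equivalent to a union of circles.

The monodromy of a fountain acts on $T\Lambda$, modulo dilations, with eigenvalues $1,1,\mu_1,\mu_2$. Hence for a dilation invariant metric on $T\Lambda$ and all $\epsilon>0$,
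\begin{equation}\label{subexp}
\|d\Phi_{-s}\|\leq C_\epsilon e^{\epsilon s}\quad\text{on }\Lambda^T,\quad s\geq0 .
\end{equation}
The form $\xi\,dx$ is invariant under the flow. By \eqref{subexp} and Lemma \ref{flow} (1) it vanishes on $T\Lambda$, so $\Lambda$ is Lagrangian.

\emph{Step 2: $u$ is a Lagrangian distribution.} Multiplying \eqref{lich} by an operator of order $-1$, we obtain $Q\in\Psi^1$ with scalar principal symbol $q$ near $\cN$ and $Qu=0$. Let $w$ be as in Lemma \ref{comm}, and fix $s<0$ with $sX\log r+w\leq-1$ on $\Lambda^T$. We show by induction on $N\geq 0$ that $u$ stays in $H^s$ under products of $N$ first order operators whose principal symbols vanish on $\Lambda$.

Choose $\epsilon>0$ with $N\epsilon<1$. Replacing the metric by $\int_0^\ell e^{-2\epsilon\sigma}|d\Phi_{-\sigma}\cdot|^2d\sigma$ with $\ell$ large, we can assume that \eqref{subexp} holds with $C_\epsilon=1$ for this $\epsilon$. Complex vector bundles over circles are trivial. So there are complex symbols $b_1,\dots,b_4$, homogeneous of degree $1$ and vanishing on $\Lambda$, whose Hamilton fields form an orthonormal frame of $\mathbb C\otimes T\Lambda$ over $\Lambda^T$. Near $\Lambda^T$ they generate the ideal of $\Lambda$, so it suffices to consider products of the operators $B_j=\Op(b_j)$.

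Since $X$ is tangent to $\Lambda$, we have $Xb_j=\sum_k\mathsf M_{jk}b_k$. On $\Lambda$ this gives $[X,H_{b_j}]=\sum_k\mathsf M_{jk}H_{b_k}$, and \eqref{subexp} with $C_\epsilon=1$ implies $\frac12(\mathsf M+\mathsf M^*)\leq\epsilon$. Microlocally near $\Lambda^T$,
\[
[Q,B_j]=-\ii\sum_k\Op(\mathsf M_{jk})B_k\quad\text{modulo }\Psi^0 .
\]
Consequently the vector $U=(B_{j_1}\cdots B_{j_N}u)_{j_1,\dots,j_N}$ satisfies $(Q+\ii\Op(\mathsf M^{(N)}))U=V$, where $\mathsf M^{(N)}$ is the sum of the actions of $\mathsf M$ on the $N$ indices. The entries of $V$ are combinations of shorter products with coefficients in $\Psi^0$, so $V\in H^s$ by induction.

The Hermitian part of $\mathsf M^{(N)}$ is at most $N\epsilon<1$. Hence this system satisfies \eqref{thr} near $\Lambda^T$ for all exponents $\leq s$. Since $\WF(U)\subset\Lambda$, Lemma \ref{comm} gives $U\in H^s$, using the cutoffs from the proof of Prop.~\ref{prop} (3) with support in $\{t<T\}$. By \cite[Def.~25.1.1]{Ho}, $u$ is a Lagrangian distribution associated with $\Lambda$.

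\emph{Step 3: its order.} Let $a\in S^\nu$ be a principal symbol of $u$. It is a half-density on $\Lambda$ with values in spinors tensored with the Maslov bundle, and $\nu$ is its order with respect to a dilation invariant half-density. With this convention $u\in H^s_\loc$ for $s<-\nu$.

By \eqref{lich} and \cite[Thm.~25.2.4]{Ho}, $\mathcal L_{H_p}a\in S^\nu$, where the Lie derivative $\mathcal L$ is twisted by $\nabla$. On $\Lambda$ we have $H_p=\kappa X$ with $\kappa\neq0$ homogeneous of degree $1$. So $\tilde a=|\kappa|^{1/2}a$ satisfies $\mathcal L_X\tilde a\in S^{\nu-1/2}$.

Consider transport by $\mathcal L_X$ once around a fountain. The function $r$ is multiplied by $\lambda$, and half-densities by $\alpha^{-1/2}$. The Lorentz holonomy has a null eigenvector with eigenvalue $\lambda$, so the spin holonomy has eigenvalues of modulus $\lambda^{\pm1/2}$. The spectral radius of the transport is thus $\lambda^{1/2}\alpha^{-1/2}\leq\lambda^{1/2-\vartheta}$.

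Backward orbits in $\Lambda^T$ converge uniformly to the fountains. Hence transport from $\Phi_{-\sigma}\rho$ to $\rho$ has norm at most
\[
C_\epsilon\big(r(\rho)/r(\Phi_{-\sigma}\rho)\big)^{1/2-\vartheta+\epsilon},\qquad\sigma\geq0,\ \epsilon>0 .
\]
Integrating the transport equation from the point of the backward orbit where $r=1$, we obtain $|a|\leq C_\epsilon r^{\nu'+\epsilon}$ with $\nu'=\max(-\vartheta,\nu-1)$. Interpolation with the bounds $a\in S^\nu$ on higher derivatives gives $a\in S^{\nu'+2\epsilon}$. As $a$ determines $u$ modulo order $\nu-1$, we can replace $\nu$ by $\nu'+2\epsilon$. After finitely many steps $\nu$ is as close to $-\vartheta$ as we wish.
\end{proof}

\subsubsection{Proof of Thm.~\ref{thm2}}
The regularity is Prop.~\ref{reg}. In particular causal solutions are in $L^2_\loc$. By Friedrichs' lemma, the charge pairing of two $L^2_\loc$ solutions is the same on $\Sigma_-$ and $\Sigma_+$, if one of them has compact support in $\{|t|\leq T_0\}$. By Lemma \ref{causal} this is the case for compactly supported data, so $S$ is isometric. If (os) holds in both time directions, the backward scattering map $S'$ is also isometric, and $(S\varphi|\psi)=(\varphi|S'\psi)$. Hence $S^*=S'$ is isometric and $S$ is unitary. \qed

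\subsection{Proof of Prop.~\ref{ae}}
By the choice of $Z$ we have $\|\sfp(\xi)\|\leq|\xi|_h$. Since $h$ is complete, $P$ is essentially selfadjoint on $\coinf(M)$ by \cite{Ch}.

For compact $L$, the space of $H^3$ spinors supported in $L$ embeds into $L^2$ by a Hilbert-Schmidt map. Now if $G$ is Hilbert-Schmidt, $G^*(P-z-\ii\epsilon)^{-1}G$ has a norm limit as $\epsilon\downarrow0$ for almost all $z\in\rr$, see \cite[Ch.~6, \S1]{Y}. Exhausting $M$ by compact sets, we find that for almost all $z$ and all $f\in\coinf(M)$, $u_\epsilon=(P-z-\ii\epsilon)^{-1}f$ converges in $\cD'$ to a solution of $(P-z)u=f$.

Let $\phi(t)\geq0$ be bounded, nonincreasing, and zero near $K\cup\supp f$. Using cutoffs whose differentials tend to zero uniformly, we get
\[
2\epsilon\,(u_\epsilon|\phi u_\epsilon)=(u_\epsilon|\phi'\,\sfp(dt)u_\epsilon)\leq0 .
\]
So $u$ vanishes for $t<\min_{K\cup\supp f}t$. The construction in \ref{pf1}, applied to $P-z$, then gives a solution for all smooth data.

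An $L^2_\loc$ solution with zero data is supported in $\cJ^+(K)$, and it vanishes on $\Sigma_+$ by conservation of charge. It is thus compactly supported. If it is nonzero, $z$ is an eigenvalue of the closure of $P$, and there are only countably many of these. \qed

\section{An example}\label{example}
The following metrics are modelled on the core of Ori's time machine \cite{O}.

\subsection{The metric}
Let $h_0$ be a Riemannian metric on $\rr^3$, Euclidean outside a compact set, which equals $d\phi^2+dy^2$ on a solid torus $\{\phi\in\rr/2\pi\mathbb Z,\ y\in\rr^2,\ |y|<5\}$. On $M=\rr\times\rr^3$ we set
\[
g=-dt^2+h_0-H(dt+d\phi)^2,\qquad H=\beta_1(t)\beta_2(|y|^2)\big(1+\epsilon(1-t^2)-|y|^2\big).
\]
Here $0<\epsilon<\frac1{16}$ and $0\leq\beta_i\leq1$. The function $\beta_1$ is even, equals $1$ on $[-2,2]$ and is supported in $(-3,3)$. The function $\beta_2$ is nonincreasing, equals $1$ on $[0,\frac14]$ and vanishes beyond $\frac12$.

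Then $H\geq0$, and $y\cdot\nabla_yH<0$ wherever $H>0$ and $y\neq0$. The $\phi$-circles are timelike where $H>1$, and $dt$ is timelike where $H<1$. Condition (tM i) holds with $K=\supp H$, and $\hat K\subset\{|t|\leq3,\ |y|\leq4\}$.

\subsection{Imprisoned null geodesics}
Let $(\tau,\ell,\eta)$ be dual to $(t,\phi,y)$ and set $\omega=\tau-\ell$. In the solid torus we have $p=-\tau^2+\ell^2+|\eta|^2+H\omega^2$ and
\begin{equation}\label{convex}
H_p^2|y|^2=8|\eta|^2-4\omega^2\,y\cdot\nabla_yH\geq0 .
\end{equation}
Suppose that this vanishes at a point of $\cN$ with $y\neq0$. Then $\eta=0$, and $\omega=0$ or $H=0$. In both cases
\begin{equation}\label{tt}
H_pt=-2\tau\neq0,\qquad H_p^2t=0 .
\end{equation}
In particular no imprisoned null geodesic has $|y|$ equal to a positive constant.

An imprisoned null geodesic stays in $\hat K$. If $y\cdot\eta\neq0$ at one of its points, then by \eqref{convex} $|y|$ increases to a positive limit in one direction. The corresponding limit set in $\cN/\rr_+$ consists of imprisoned geodesics with that constant value of $|y|$, which is impossible. So $|y|$ is constant, hence $y=0$ and $\eta=0$. Also $\omega\neq0$, since otherwise $t$ would be unbounded.

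We use $t+\phi$ as parameter. Near $\{y=0,\ |t|\leq1\}$ the geodesic equations become
\[
t'=\tfrac12\big(\epsilon(t^2-1)+|y|^2+|y'|^2\big),\qquad y''=y+\epsilon ty',\qquad(\log|\omega|)'=-\epsilon t ,
\]
while $t'>0$ for $y=0$ and $|t|>1$. The imprisoned null geodesics are therefore two closed ones at $t=\pm1$, and a family spiralling from $t=1$ to $t=-1$. Along each of them $\omega$ is unbounded, so (tM ii) holds.

Only the closed geodesic at $t=-1$ lies in $\Lambda_+$. It has $\lambda=e^{2\pi\epsilon}$, and its Poincar\'e map has the simple eigenvalue $\lambda^{-1}$ and the double eigenvalues $e^{2\pi\nu_\pm}$, where $\nu_-<0<\nu_+$ solve $\nu^2+\epsilon\nu=1$. So (os) holds with $\vartheta=\nu_+/\epsilon>1$, and $\vartheta\to\infty$ as $\epsilon\to0$. By the symmetry $(t,\phi)\mapsto(-t,-\phi)$ near $\hat K$, (os) also holds for the opposite time orientation.

\subsection{Uniqueness}
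Suppose that $0\neq u\in\cK$, and let $\varrho>0$ be the maximum of $|y|$ on $\supp u$. Set $\psi=|y|^2+\delta t^2$. By \eqref{convex}, \eqref{tt} and compactness, for small $\delta>0$ we have $H_p^2\psi>0$ on $\cN$ over $\hat K\cap\{|y|\geq\varrho/2\}$, and the level sets of $\psi$ are timelike there.

For small $\delta$ the maximum of $\psi$ on $\supp u$ is attained in this region. At a maximum point the level set is then strongly pseudoconvex, and $u$ vanishes on the side where $\psi$ is larger. H\"ormander's uniqueness theorem \cite[Sect.~28.3]{Ho} applies to the system \eqref{lich}, whose principal part is scalar. It shows that $u=0$ near that point, a contradiction.

Hence $\cK=\{0\}$. On these spacetimes all smooth data on $\Sigma_-$ have exactly one solution in $H^1_\loc$, and the scattering operator is unitary.

\end{document}
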